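\documentclass[pra,onecolumn,amsmath,amssymb,aps]{revtex4}
\usepackage{braket}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Exact critical coupling for the dynamical transition of the
multi-particle Jaynes--Cummings model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An excited quantum system may fail to relax when it is coupled strongly to a
continuum. In the generalized Jaynes--Cummings model this dynamical transition is
exactly solvable for one excitation. For $N$ initially excited particles with an
all to all Ising interaction $g$, it has been located numerically, from the onset
of a discrete ground state with $N$ excitations. Here we determine the transition
exactly for every $N$ and every bath exponent $s>0$. For a spectral function
$J(\omega)=2\pi\alpha\omega^s\omega_c^{1-s}$ cut off at $\omega_c$, detuning
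$\Delta>0$ and $g\ge-\Delta/2$, the critical coupling is
$\alpha_c=s\max\{\Delta-2g(N-1),0\}/2N\omega_c$. We prove that the excited
population decays to zero below $\alpha_c$ and stays finite above it. With a sharp
cutoff this holds for the part of the initial state below the cutoff energy. With
an exponential cutoff it holds for the whole state, and the prefactor $s$ becomes
$1/\Gamma(s)$. The transition is continuous for $s\le1$ and discontinuous for
$s>1$. Contrary to the numerical conclusion, $\alpha_c$ has no maximum at
intermediate $N$, and a ferromagnetic interaction raises it. The onset of the
discrete ground state is a different threshold, whose large-$N$ asymptote we also
obtain for $g=0$.
\end{abstract}

\maketitle

\section{Introduction}

Whether a small quantum system gives up all its excitation to its surroundings is
a basic question about dissipation, and it matters for any attempt to store
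quantum information. The standard setting is the spin-boson model
\cite{Leggett}, in which a strong enough coupling localizes the spin. Several
spins in a common bath also acquire a mediated interaction, which shifts the
localization transition \cite{Orth,Winter}.

Keeping only the couplings that conserve the number of excitations gives the
Jaynes--Cummings model with a continuum of modes. With one excitation it is
solvable. Above a critical coupling a discrete state leaves the continuum and
traps part of the excitation \cite{Pfeifer,Cohen,Kofman}. The same calculation
applies to one excitation shared by $N$ particles \cite{Ahansaz}.

Less is known for several excitations. For one particle, the spectrum in the
higher sectors has been studied in Refs.~\cite{HS,Shi,Lee}, and it is known to
start at zero below the one-excitation threshold (see also Ref.~\cite{Avron}).
Simulations with one particle and two excitations resemble the one-excitation
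dynamics \cite{Cui}. Trapping of superradiance near a band edge has been described
in mean-field theory \cite{John}. Relaxation of massless spin-boson systems has
been proved for sufficiently small coupling under a golden rule condition
\cite{DGK}. Such a result cannot locate a transition.

The closest work is that of Liang and Yu \cite{LY}, who considered $N$ initially
excited particles with an Ising interaction. They identified the transition with
the appearance of a discrete ground state with $N$ excitations, and computed that
point for $N\le8$ by the numerical renormalization group. They concluded that the
critical coupling has a maximum at finite $N$ and is lowered by a ferromagnetic
interaction. They also suggested that it may have a finite limit as $N\to\infty$.

In this work we obtain the critical coupling in closed form for all $N$
[Eq.~(\ref{ac})], by proving decay on one side of it and trapping on the other. We
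also determine when the transition is continuous. The result differs from that of
Ref.~\cite{LY}, because the particles can emit $N-1$ bosons and keep the last
excitation, which needs no discrete state with $N$ excitations. For the onset of
the latter state we derive a separate formula, Eq.~(\ref{ad}).

The decay proof adapts the idea of Komech and Komech that the long-time limits of
a classical field cannot radiate \cite{Komech}, and it uses a compactness lemma of
Lewin \cite{Lewin}. The new step is to show that, at any coupling, a quantum state
which radiates in no multi-boson channel cannot have positive energy.

\section{Model}

We use the Hamiltonian of Ref.~\cite{LY}, with $\hbar=1$ and $\sigma_j^z=\pm1$:
\begin{align}
\tilde H=\frac\Delta2\sum_{j=1}^N\sigma_j^z+g\sum_{j<k}\sigma_j^z\sigma_k^z
+H_B+S^+B+S^-B^\dagger .
\end{align}
Here $\Delta>0$, $S^\pm=\sum_j\sigma_j^\pm$,
$H_B=\int d\omega\,\omega a_\omega^\dagger a_\omega$,
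$B=\int d\omega\,\lambda(\omega)a_\omega$ and $\lambda=\sqrt{J/\pi}$. The modes
fill a band $0<\omega<\omega_M$. We treat two spectral functions with $s>0$ and
$\alpha>0$,
\begin{align}
J(\omega)=2\pi\alpha\frac{\omega^s}{\omega_c^{s-1}}\times
\begin{cases}
1, & \omega_M=\omega_c\quad\text{(sharp cutoff, as in Ref.~\cite{LY})},\\
e^{-\omega/\omega_c}, & \omega_M=\infty\quad\text{(smooth cutoff)}.
\end{cases}
\end{align}
We define
\begin{align}
G(x)=\int d\omega\frac{\lambda^2(\omega)}{\omega+x},\qquad
\kappa\equiv G(0)=2\alpha\gamma_s\omega_c ,
\end{align}
where $\gamma_s=1/s$ for the sharp cutoff and $\gamma_s=\Gamma(s)$ for the smooth
one.

Initially all particles are excited and the bath is empty. The particles then stay
in the span of the symmetric states $\ket n$ with $n$ particles excited, on which
$S^+S^-=\hat n(N-\hat n+1)\ge\hat n$. We write $\ket{n,0}$ for $\ket n$ times the
bath vacuum, so the initial state is $\ket{N,0}$. Measuring energies from
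$\ket{0,0}$ gives
\begin{align}
H=\Delta\hat n-2g\hat n(N-\hat n)+H_B+S^+B+S^-B^\dagger .\label{h}
\end{align}
The lowest and highest steps of the particle ladder are
$\Delta_1=\Delta-2g(N-1)$ and $\Delta_N=\Delta+2g(N-1)$.

With $\hat N_B$ the boson number, $\mathcal C=\hat n+\hat N_B$ is conserved. Let
$\cH_m$ be the sector $\mathcal C=m$, let $E_m$ be the bottom of its spectrum, and
let $\cH=\bigoplus_{m\le N}\cH_m$. One has $0=E_0\ge E_1\ge\dots\ge E_N$. The
continuum in $\cH_m$ starts at $E_{m-1}$ (Appendix D).

The observable is $P_e(t)=\langle\hat n(t)\rangle/N$. A sharp cutoff has a side
effect. For every $\alpha>0$, even at $N=1$, it creates a discrete state just
\emph{above} the band, so $P_e(t)$ never decays strictly to zero. To separate this
from the transition at low energy, we fix any $E_*\in(0,\omega_c)$ and define
\begin{align}
P(t)=\frac1N\bra{\psi(t)}\hat n\ket{\psi(t)},\qquad
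\ket{\psi(t)}=e^{-iHt}\,\Theta(E_*-H)\ket{N,0},\label{p}
\end{align}
where $\Theta$ is the step function. For $E_*>N\Delta$, Chebyshev's inequality
bounds the discarded weight by $2\alpha N\omega_c^2/[(s+1)(E_*-N\Delta)^2]$.
Appendix F treats the full $P_e(t)$ for the sharp cutoff. For the smooth cutoff we
discard nothing, so $E_*=\infty$ and $P(t)=P_e(t)$.

\section{Dynamical transition}

We begin with the known solution in $\cH_1$, where
\begin{align}
\bra{1,0}(H-z)^{-1}\ket{1,0}=[\Delta_1-z-NG(-z)]^{-1}.\label{green}
\end{align}
There is a pole at negative energy exactly when
$\kappa>\kappa_c\equiv\Delta_1/N$. Its eigenstate is
\begin{align}
\ket D=\sqrt Z\Big(\ket{1,0}-\sqrt N\int d\omega
\frac{\lambda(\omega)}{\omega-E_1}a_\omega^\dagger\ket{0,0}\Big),\label{d}
\end{align}
with $Z$ fixed by normalization. At $\kappa=\kappa_c$ one has $E_1=0$, and
$\ket D$ is normalizable only if $s>1$.

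Our main result is that this threshold governs the fully excited system. \emph{For
all $N\ge1$, $s>0$ and $g\ge-\Delta/2$, let}
\begin{align}
\alpha_c=\frac{\max\{\Delta-2g(N-1),\,0\}}{2N\gamma_s\omega_c}.\label{ac}
\end{align}
\emph{Then:}
\begin{enumerate}
\item[(i)] \emph{For $0<\alpha<\alpha_c$, $\lim_{t\to\infty}P(t)=0$.}
\item[(ii)] \emph{For $\alpha>\alpha_c$, $\liminf_{t\to\infty}P(t)>0$.}
\item[(iii)] \emph{If $\alpha_c>0$ and $s\le1$, the transition is continuous. At
$\alpha_c$ one has $P(t)\to0$. As $\alpha\downarrow\alpha_c$,
$\limsup_{t\to\infty}P(t)$ is $O[(\alpha-\alpha_c)^{1/s-1}]$ for $s<1$ and
$O[1/|\ln(\alpha-\alpha_c)|]$ for $s=1$.}
\item[(iv)] \emph{If $\alpha_c>0$ and $s>1$, the transition is discontinuous. On
some interval $[\alpha_c,\alpha_c+\epsilon]$, $\liminf_{t\to\infty}P(t)$ is
bounded below by a positive constant.}
\end{enumerate}

The proof has three ingredients. The first is an identity. For $\mu\ge0$ put
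$c_\omega=a_\omega+\lambda(\omega)S^-/(\omega+\mu)$. The particle energy in
Eq.~(\ref{h}) equals $\kappa_cS^+S^-+(\Delta+2g)\hat n(\hat n-1)/N$. Completing
the square therefore gives
\begin{align}
H+\mu\hat N_B=\int d\omega\,(\omega+\mu)c_\omega^\dagger c_\omega
+[\kappa_c-G(\mu)]S^+S^-+\frac{\Delta+2g}{N}\hat n(\hat n-1).\label{square}
\end{align}
Taking $\mu=0$ shows that $E_N=0$ for $\alpha\le\alpha_c$. It also shows that
$E_N\to0$ as $\alpha\downarrow\alpha_c>0$.

The second ingredient concerns what remains near the particles after the emitted
bosons have left. Every sequence of times $t_j\to\infty$ has a subsequence along
which $NP(t_j)\to{\rm Tr}\,\rho\hat n$, where $\rho$ is a density matrix on $\cH$.
In Appendices A and B we prove that
\begin{align}
\rho\ \text{is supported on the spectral subspace}\ H\le0 .\label{key}
\end{align}
For the smooth cutoff this holds for all $\alpha>0$ and all $g$. For the sharp
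cutoff it holds whenever $E_*+2|E_N|<\omega_c$, hence for all $\alpha$ up to and
slightly beyond $\alpha_c$. No golden rule condition is needed. This matters for
$\Delta_N<0$, where the initial state at weak coupling can decay only by emitting
several bosons at once.

We now take the expectation of Eq.~(\ref{square}) in $\rho$ and use
$\hat N_B\le N$. This yields
\begin{align}
\limsup_{t\to\infty}P(t)\le\frac{\mu}{\kappa_c-G(\mu)}
\qquad\text{whenever }G(\mu)<\kappa_c .\label{upper}
\end{align}
For $\alpha<\alpha_c$ we may set $\mu=0$, which proves (i). For small $\mu$, the
difference $\kappa-G(\mu)=\mu\int d\omega\,\lambda^2/[\omega(\omega+\mu)]$ is of
order $\mu^s$ if $s<1$ and of order $\mu|\ln\mu|$ if $s=1$. At $\alpha_c$ we let
$\mu\to0$, and above $\alpha_c$ we choose $\mu$ so that
$\kappa-G(\mu)=2(\kappa-\kappa_c)$. This proves (iii).

The third ingredient is that the amplitude to emit $N-1$ bosons and end in
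$\ket D$ cannot vanish identically. Appendix C shows this and deduces (ii) and
(iv).

For $g<-\Delta/2$ there is still a single transition, at the coupling where $E_N$
turns negative. Below it $P(t)\to0$, and above it the time average of $P(t)$ stays
positive. It lies between $\Delta/2\gamma_s\omega_c$ and the right side of
Eq.~(\ref{ac}) (Appendix E).

\begin{table}
\caption{Exact critical coupling $\alpha_c$ for $N=2$, $\Delta=0.05$, $\omega_c=1$
and the sharp cutoff. In parentheses are the values in Table I of Ref.~\cite{LY},
which estimate the onset $\alpha_D$ of the discrete ground state.}\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
 & $s=1/2$ & $s=1$ & $s=2$\\ \hline
$g=-0.01$ & $0.00875\ (0.0151)$ & $0.0175\ (0.0426)$ & $0.035\ (0.106)$\\ \hline
$g=0$ & $0.00625\ (0.0157)$ & $0.0125\ (0.0443)$ & $0.025\ (0.112)$\\ \hline
$g=0.01$ & $0.00375\ (0.0162)$ & $0.0075\ (0.046)$ & $0.015\ (0.116)$\\ \hline
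\end{tabular}
\end{table}

The condition $g\ge-\Delta/2$ covers all the parameters of Ref.~\cite{LY}, and
Table~\ref{tab} compares the results. Since $\kappa_c=(\Delta+2g)/N-2g$, the
critical coupling never increases with $N$. It also never increases with $g$,
because it is set by the lowest step $\Delta_1$ of the ladder. For the sharp cutoff
there are three cases at large $N$. For $-\Delta/2\le g<0$, $\alpha_c$ tends to
$s|g|/\omega_c$. For $g=0$, it equals $s\Delta/2N\omega_c$. For $g>0$, it vanishes
once $N\ge1+\Delta/2g$.

The quantity estimated in Ref.~\cite{LY} is
\begin{align}
\alpha_D(N)=\inf\{\alpha:\ E_N<E_{N-1}\}.
\end{align}
Identifying it with $\alpha_c$ assumes that continuum states contribute nothing to
$P_e$ at long times. For $N\ge2$ this fails, since the continuum contains $\ket D$
together with $N-1$ free bosons. The two thresholds are provably different. For
$N=2$, $s=2$, $g=0$ and the parameters of Table~\ref{tab}, Appendix D gives
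$\alpha_D>0.087$. This is consistent with the numerical value $0.112$, and far
above $\alpha_c=0.025$.

Appendix D also proves that, for $g=0$ and the sharp cutoff,
\begin{align}
\lim_{N\to\infty}N\alpha_D(N)=\frac{s\Delta}{2\omega_c}+\max\{s-1,\,0\}.\label{ad}
\end{align}
Thus $\alpha_D$ also vanishes as $1/N$. The ratio $\alpha_D/\alpha_c$ tends to $1$
for $s\le1$, and to $1+2(s-1)\omega_c/s\Delta$ for $s>1$. In the example above,
$\alpha_D(1)=0.05<\alpha_D(2)$ and $\alpha_D(N)\to0$. So $\alpha_D$ does have a
maximum at a finite $N\ge2$, as found numerically.

\section{Discussion}

We have located the dynamical transition of $N$ fully excited particles exactly.
For $g\ge-\Delta/2$ it occurs when the bath can first bind one collective
excitation. Below that point every excitation is emitted, including those that can
leave only through multi-boson processes. The proof also shows that with the smooth
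cutoff $H$ has no positive eigenvalue in $\cH$, at any coupling.

For experiments, trapping sets in earlier than previously estimated, by factors of
$1.7$ to $7.7$ in Table~\ref{tab}. It is favored by a larger $N$ and by an
anti-ferromagnetic interaction.

Some questions remain open. Our lower bound on the trapped population shows that it
is positive, but does not estimate its size. We have not shown that $P(t)$
converges above $\alpha_c$. We have no closed form for $\alpha_c$ when
$g<-\Delta/2$, or for $\alpha_D$ at finite $N\ge2$.

\section*{Appendix}

We write $A(t)=e^{iHt}Ae^{-iHt}$. The symbol $\cS(t_1,\dots,t_k)$ denotes the
product of $S^-(t_1),\dots,S^-(t_k)$ with later times to the left. It is bounded
and norm continuous on $\cH$. A vector ``has energy in $I$'' if it lies in the
spectral subspace of $H$ for $I$.

\subsection{Long-time limit states}

\emph{Emission amplitudes.} For $f\in C_c^\infty(0,\omega_M)$ define
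\begin{align}
A_f(t)=\int d\omega f(\omega)e^{i\omega t}a_\omega(t),\qquad
h_f(t)=\int d\omega f(\omega)\lambda(\omega)e^{i\omega t}.
\end{align}
Then $h_f$ is a Schwartz function, and $\|A_f(t)\|\le\sqrt N\|f\|_2$ on $\cH$. The
commutator
\begin{align}
[H,a_\omega]=-\omega a_\omega-\lambda(\omega)S^-\label{comm}
\end{align}
gives $\dot A_f=-ih_f(t)S^-(t)$, so $A_f(\infty)$ exists. At equal times the $A_f$
commute with each other and with $S^-$. Differentiating a product and iterating
gives, as in the usual reduction formula \cite{LSZ},
\begin{align}
\prod_{i=1}^kA_{f_i}(\infty)=(-i)^k\int_{[0,\infty)^k}d^kt\,
\prod_ih_{f_i}(t_i)\,\cS(t_1,\dots,t_k)+\cdots .\label{lsz}
\end{align}
Each omitted term is an integral of the same kind over fewer times, multiplied on
the right by at least one factor $A_{f_j}(0)$.

Let $f^\tau=fe^{-i\omega\tau}$, so that $h_{f^\tau}(t)=h_f(t-\tau)$. For a unit
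vector $\psi\in\cH$, Plancherel's theorem gives
\begin{align}
\int d\tau\,\|A_{f^\tau}(t)\psi\|^2
=2\pi\int d\omega\,|f|^2\|a_\omega(t)\psi\|^2\le2\pi N\|f\|_\infty^2 .
\end{align}
By Fatou's lemma the bound also holds at $t=\infty$. The integrand is uniformly
continuous in $\tau$. Hence $A_{f^\tau}(0)\psi$ and $A_{f^\tau}(\infty)\psi$ both
tend to zero as $\tau\to\infty$. Now define
\begin{align}
R_{f_1\dots f_k}=\int_{\mathbb R^k}d^kt\,\prod_ih_{f_i}(t_i)\,\cS(t_1,\dots,t_k).
\end{align}
Evolving $R$ by a time $\tau$ replaces each $f_i$ by $f_i^\tau$. As
$\tau\to\infty$, the part of that integral with some $t_i<0$ vanishes in norm.
Equation~(\ref{lsz}) then implies
\begin{align}
\lim_{\tau\to\infty}\|R_{f_1\dots f_k}e^{-iH\tau}\psi\|=0
\qquad\text{for all }\psi\in\cH .\label{norad}
\end{align}
Let $\cK\subset\cH$ be the common kernel of all these operators for $k\ge1$. We
call its elements non-radiating. The space $\cK$ is closed, and it is invariant
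under $e^{-iHt}$ and $\mathcal C$, hence under their spectral projections. By
Eq.~(\ref{norad}) it contains every eigenvector of $H$.

\emph{Limit states.} We use Lewin's compactness lemma \cite{Lewin}. It states that
every sequence of density matrices on a boson Fock space truncated at $N$ particles
has a subsequence along which the expectations of all normal-ordered polynomials in
smeared creation and annihilation operators converge. The limits are the
expectations in a unique density matrix $\rho$ of trace one on the same space.

To apply it, identify $\ket n$ with the $n$th Fock state of an extra mode $d$. Then
$\cH$ is the truncated Fock space over $\mathbb C\oplus L^2(0,\omega_M)$. On it,
$S^-=\sqrt{N-d^\dagger d}\,d$ coincides with a polynomial. Let $\cA$ be the norm
closure on $\cH$ of the polynomials that do not increase $\mathcal C$. This algebra
contains $\hat n$, $S^-$ and $H-H_B$. The evolution under $H_B$ preserves $\cA$ and
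is norm continuous on it. By the Dyson series the same is true for $H$, so each $R$
lies in $\cA$.

Along a subsequence of any $t_j\to\infty$ we therefore have
$\|A\psi(t_j)\|^2\to{\rm Tr}\,\rho A^\dagger A$ for all $A\in\cA$. Here we
normalize $\rho$ by ${\rm Tr}\,\rho=\|\psi\|^2\le1$. By Eq.~(\ref{norad}), $\rho$
is supported on $\cK$.

For the sharp cutoff we also need an upper bound on the energy of $\rho$. Let
$\chi(x)=\int dt\,\tilde\chi(t)e^{-ixt}$ be smooth with compact support in
$(E_*+|E_N|,\infty)$. For $A\in\cA$, the operator
$A_\chi=\int dt\,\tilde\chi(t)A(t)$ lowers the energy by more than $E_*+|E_N|$. It
thus annihilates $\psi(t)$, and so $A_\chi\rho=0$. Now
$\bra{0,0}A_\chi=\bra{0,0}A\chi(H)$, and the vectors $A^\dagger\ket{0,0}$ are dense
in $\cH$. Hence $\chi(H)\rho=0$, and $\rho$ has energy at most $E_*+|E_N|$.

Statement (\ref{key}) now follows from the result of Appendix B.

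\subsection{Energy of non-radiating states}

We prove that \emph{$H$ restricted to $\cK$ has no spectrum in
$(0,\omega_M-|E_N|)$.} Fix a finite $\bar E<\omega_M-|E_N|$. We first show the
following by induction on $k$:
\begin{quote}
For every $E$, if $\varphi\in\cK$ has energy in $[E,\bar E]$, then
$\cS(t_1,\dots,t_k)\varphi$ has energy at least $E$.
\end{quote}
The case $k=0$ is trivial. Assume the statement for fewer than $k$ factors. It
suffices to show that
\begin{align}
U(t_1,\dots,t_k)=\bra\xi\cS(t_1,\dots,t_k)\ket\varphi
\end{align}
vanishes whenever $\xi$ has energy in $[E_N,E-\delta]$ for some $\delta>0$. We
split $\varphi$ into finitely many spectral pieces, and raise $E$ to the lower end
of each piece. We may thus assume that $\varphi$ has energy in $[E,E+\delta/2k]$.
Put $K=H-E$.

\emph{Step 1: a gap in the Fourier transform.} Since $\varphi\in\cK$, and $\lambda$
is smooth and positive in the band, the distribution
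$\hat U(\omega)=\int d^kt\,e^{i\omega\cdot t}U(t)$ vanishes on $(0,\omega_M)^k$.
Write $t_i=\bar t+r_i$ with $\sum_ir_i=0$. The variables conjugate to $\bar t$ and
$r$ are $w=\sum_i\omega_i$ and $\nu_i=\omega_i-w/k$.

The energies of $\xi$ and $\varphi$ confine $w$ to $[\delta,\bar E+|E_N|]$, a
compact subset of the band. For these $w$, the points with $\nu=0$ lie inside
$(0,\omega_M)^k$. Hence there is a $\nu_0>0$ such that $\hat U$ vanishes for
$|\nu|<\nu_0$ and all $w$. It follows that the bounded continuous function
$u(r)=U|_{\bar t=0}$ has a Fourier transform that vanishes near the origin. For
$k=1$ there is no variable $\nu$, and we already have $U=0$.

For $k\ge2$, let $p(r)$ be a homogeneous polynomial. The transform of $pu$ also
vanishes near the origin. Away from the origin, the transform of
$e^{-\epsilon|r|^2}$ tends to zero in the Schwartz topology. Therefore
\begin{align}
\lim_{\epsilon\downarrow0}\int dr\,p(r)u(r)e^{-\epsilon|r|^2}=0.\label{mom}
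\end{align}

\emph{Step 2: decay at complex times.} The function $u$ is symmetric, so we order
the arguments as $r_1\le\dots\le r_k$. Let $Q$ project on $K\ge0$. For
${\rm Im}\,z\le0$ define
\begin{align}
u(z;r)=\bra\xi e^{izKr_k}S^-Qe^{-izK(r_k-r_{k-1})}S^-\cdots
Qe^{-izK(r_2-r_1)}S^-e^{-izKr_1}\ket\varphi .
\end{align}
This is analytic for ${\rm Im}\,z<0$ and continuous up to the real axis. For $z>0$
the induction hypothesis lets us drop each $Q$, so $u(z;r)=u(zr)$. We have
$K\le-\delta$ on $\xi$ and $0\le K\le\delta/2k$ on $\varphi$. Also
$0\le-r_1\le(k-1)r_k$. Hence
\begin{align}
|u(z;r)|\le C\exp(-\delta\,|{\rm Im}\,z|\,r_k/2).\label{decay}
\end{align}
Since $r_k\ge k^{-3/2}|r|$, the decay is exponential in every direction of $r$.

\emph{Step 3: all moments vanish.} In Eq.~(\ref{mom}) we use polar coordinates and
rotate the radial contour by $\zeta=e^{-i\pi/8}$. The integral becomes a phase
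times $\int dr\,p(r)u(\zeta;r)e^{-\epsilon\zeta^2|r|^2}$. By Eq.~(\ref{decay}) and
dominated convergence, $\int dr\,p(r)u(\zeta;r)=0$ for every $p$.

An exponentially decaying function has an analytic Fourier transform, so it is zero
if all its moments are zero. Thus $u(\zeta;r)=0$ for all $r$. For $x>0$ we then
have $u(x\zeta;r)=u(\zeta;xr)=0$, and analyticity in $z$ gives $u(r)=0$. The same
argument applies at any $\bar t$. This completes the induction.

\emph{Step 4: conclusion.} We need one more fact:
\begin{align}
\phi\in\cH_m,\quad m\ge1,\quad S^-e^{-iHt}\phi=0\ \text{for all }t\ge0
\quad\Longrightarrow\quad\phi=0.\label{cyc}
\end{align}
Indeed, such a state has $n=0$ for all $t\ge0$. The $n=0$ component of the
Schr\"odinger equation gives $e^{-iHt}\phi=e^{-iH_Bt}\phi$. The $n=1$ component
gives $Be^{-iH_Bt}\phi=0$. So
$\int d\omega\,\lambda e^{-i\omega t}a_\omega\phi=0$ for $t\ge0$. This function is
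analytic for ${\rm Im}\,t<0$ and continuous up to the axis, so it vanishes for all
$t$. Hence $a_\omega\phi=0$ almost everywhere, and $\phi=0$.

Now let $\varphi\in\cK\cap\cH_m$ have energy in $[E,\bar E]$ with $E>0$. The vector
$\cS(t_1,\dots,t_m)\varphi$ has energy at least $E$. It is also a multiple of
$\ket{0,0}$, which has energy zero, so it vanishes. Equation~(\ref{cyc}) removes
the factors $S^-$ one at a time from the left, and gives $\varphi=0$.

\subsection{Population of discrete states}

Let $\ket D\in\cH_m$, $1\le m\le N$, be an eigenstate with
$\langle D|m,0\rangle\ne0$. Put $k=N-m$ and
$\eta_0=\prod_{i=1}^kA_{f_i}(\infty)\ket{N,0}$. The omitted terms of
Eq.~(\ref{lsz}) annihilate $\ket{N,0}$, so
\begin{align}
\langle D|\eta_0\rangle=(-i)^k\int_{[0,\infty)^k}d^kt\,\prod_ih_{f_i}(t_i)\,W(t),
\qquad W(t)=\bra D\cS(t_1,\dots,t_k)\ket{N,0}.\label{amp}
\end{align}
The function $W$ is bounded and continuous, and
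$W(0)=\bra D(S^-)^k\ket{N,0}\ne0$.

Let $I$ be any open interval in the band. Suppose that $v$ is bounded and
continuous, and that $\int_0^\infty dt\,h_fv=0$ for all $f\in C_c^\infty(I)$. Then
$\int_0^\infty dt\,e^{izt}v(t)$ is analytic in the upper half plane, with zero
distributional boundary value on $I$. By the reflection principle it vanishes, so
$v=0$. We apply this to one variable at a time. If Eq.~(\ref{amp}) vanished for all
$f_i\in C_c^\infty(I)$, then $W$ would vanish identically. We can therefore choose
normalized $f_i\in C_c^\infty(I)$ with $\langle D|\eta_0\rangle\ne0$.

If $\ket D$ has nonpositive energy, we take $I=(0,E_*/N)$ and set
$\eta=\prod_iA_{f_i}(\infty)\psi(0)$. Since
$e^{iH\tau}A_f(\infty)e^{-iH\tau}=A_{f^\tau}(\infty)$, each factor lowers the
energy by an amount in $I$. The part of $\ket{N,0}$ above $E_*$ is thus mapped to
positive energies. Hence $\langle D|\eta\rangle=\langle D|\eta_0\rangle$, and
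$\eta$ has energy at most $E_*$.

The operator $X_t=\prod_i\int d\omega f_ie^{i\omega t}a_\omega$ commutes with
$\hat n$ and obeys $\|X_t\|^2\le N!$ on $\cH$. By the definition of $\eta$,
$X_t\psi(t)-e^{-iHt}\eta\to0$. Therefore
\begin{align}
N\,N!\,P(t)\ge\|\hat n^{1/2}e^{-iHt}\eta\|^2+o(1).\label{lower}
\end{align}

Now take $m=1$ and the state (\ref{d}). Inside the band, the bracket in
Eq.~(\ref{green}) has imaginary part $-NJ\ne0$. Below $\omega_M$, the spectral
measure of $\ket{1,0}$ thus consists of the atom at $E_1$ and an absolutely
continuous part. The Riemann--Lebesgue lemma gives
\begin{align}
\liminf_{t\to\infty}P(t)\ge\frac{Z\,|\langle D|\eta_0\rangle|^2}{N\,N!}>0,
\label{trap}
\end{align}
which is (ii).

For $s>1$ the argument also applies at $\alpha=\alpha_c$, and we fix the $f_i$
chosen there. As $\alpha\downarrow\alpha_c$, $\ket D$ converges in norm, because
$\lambda/\omega$ is square integrable. By dominated convergence in
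Eq.~(\ref{amp}), the right side of Eq.~(\ref{trap}) tends to its positive value at
$\alpha_c$. This is (iv).

For general $m$, let $\eta_D\ne0$ be the projection of $\eta$ on the eigenspace
containing $\ket D$. By convexity and the mean ergodic theorem, the long-time
average of the right side of Eq.~(\ref{lower}) is at least
$\|\hat n^{1/2}\eta_D\|^2$. This is positive by Eq.~(\ref{cyc}). Using $\eta_0$ in
place of $\eta$ gives the same conclusion for the full $P_e(t)$, whatever the
energy of $\ket D$.

\subsection{Onset of the discrete ground state}

\emph{Bottom of the continuum.} The essential spectrum in $\cH_m$ starts at
$E_{m-1}$. Results of this type are standard \cite{DG}, and we give a short proof.
Adding one boson in a narrow wave packet near $\omega=0$ to an approximate ground
state of $\cH_{m-1}$ shows that $E_{m-1}$ lies in the essential spectrum.

Conversely, let $E<E_{m-1}$, $\|\psi_j\|=1$ and $(H-E)\psi_j\to0$.
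Equation~(\ref{comm}) gives
$a_\omega\psi_j=(H-E+\omega)^{-1}[a_\omega(H-E)\psi_j-\lambda S^-\psi_j]$. The
operator function $\lambda(H-E+\omega)^{-1}S^-$ is norm continuous and square
integrable in $\omega$, so finite step functions approximate it. For each
$\epsilon>0$, the mean boson number of $\psi_j$ outside some fixed finite set of
modes is then eventually below $\epsilon$. The sequence is therefore precompact,
and $E$ is not in the essential spectrum.

\emph{Identities for eigenstates.} Let $\psi\in\cH_m$ be a normalized eigenstate of
energy $E$. Put $K=H-E$ and $\phi=S^-\psi$. Equation~(\ref{comm}) gives
\begin{align}
a_\omega\psi=-\lambda(\omega)(K+\omega)^{-1}\phi,\qquad
B\psi=-G(K)\phi.\label{pull}
\end{align}
Evaluating $K\phi=[H,S^-]\psi$ with $[S^+,S^-]=2\hat n-N$ then gives
\begin{align}
[K+\Delta-G(K)]\phi=(N-1-2\hat n)[G(K)+2g]\phi.\label{eom}
\end{align}
For a ground state, $K\ge0$ on $\cH_{m-1}$, so
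\begin{align}
\langle\hat N_B\rangle\le\|\phi\|^2\int d\omega\,\lambda^2/\omega^2.\label{nb}
\end{align}
In the rest of this appendix $g=0$ and the cutoff is sharp.
Equation~(\ref{square}) then implies $H\ge\Delta\hat n-\kappa S^+S^-$.

\emph{Two particles.} Let $N=2$, $s=2$, $\Delta=0.05$ and $\omega_c=1$. Then
$\kappa=\alpha$, $\int\lambda^2/\omega^2=2\alpha$ and $S^+S^-\le2$. If $E_2<E_1$,
Eq.~(\ref{nb}) gives $\langle\hat n\rangle\ge2-4\alpha$ in the ground state, so
$E_2\ge0.1-2.2\alpha$. The trial state (\ref{d}) with $E_1$ replaced by zero gives
$E_1\le(0.05-2\alpha)/(1+4\alpha)$. These bounds are compatible with $E_2<E_1$ only
if $8.8\alpha^2-0.2\alpha-0.05>0$, which requires $\alpha>0.0875$.

\emph{Large $N$.} Put $\alpha=\tilde\alpha/N$ and
$q=N\kappa=2\tilde\alpha\omega_c/s$. Let $\beta=N\int\lambda^2/\omega^2$, which is
$2\tilde\alpha/(s-1)$ for $s>1$ and infinite for $s\le1$. If $q\le\Delta$, then
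$E_N=E_{N-1}=0$. Assume $q>\Delta$, and introduce the mean-field energy familiar
from the Dicke model \cite{Hepp},
\begin{align}
\mathcal E(p)=\Delta p-qp(1-p)=q(p-p_*)^2-qp_*^2,\qquad p_*=\tfrac12(1-\Delta/q).
\end{align}
Then $H\ge N\mathcal E(\hat n/N)-q$. Define $c_*=p_*+\beta p_*(1-p_*)$. One has
$c_*<1$ exactly when $\beta p_*<1$, that is, when $\tilde\alpha$ is below the right
side of Eq.~(\ref{ad}). We show that for large $N$ a discrete ground state is
absent if $c_*<1$ and present if $c_*>1$.

As a trial state, put each particle in $\sqrt p\ket e+\sqrt{1-p}\ket g$. Put the
bath in the coherent state with amplitude $-N\sqrt{p(1-p)}\,\lambda/\omega$ for
$\omega>\omega_0$ and zero otherwise. Its energy is $N\mathcal E(p)$, and
$\langle\mathcal C\rangle=N[p+\beta p(1-p)]$, with the integrals defining $q$ and
$\beta$ restricted to $\omega>\omega_0$. The variance of $\mathcal C$ is $O(N)$,
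and $\langle H^2\rangle=O(N^2)$. If $\langle\mathcal C\rangle/N<1$, the weight of
$\mathcal C>N$ is $O(1/N)$. Removing that part changes the energy by $O(\sqrt N)$.

Suppose $c_*<1$. Taking $p=p_*$ and $\omega_0=0$ gives
$E_N\le N\mathcal E(p_*)+O(\sqrt N)$. A ground state in $\cH_N$ would then have
$\langle(\hat n/N-p_*)^2\rangle\to0$. Equation~(\ref{nb}) would give
$N=\langle\mathcal C\rangle\le N[c_*+o(1)]$, which is impossible. These estimates
are uniform in $\tilde\alpha$ as long as $c_*$ stays away from $1$.

Suppose $c_*>1$, and that $E_N=E_{N-1}$ for arbitrarily large $N$. Taking first
$\omega_0$ and then $p$ small shows that $E_N\le-bN$ for some $b>0$. Let $m$ be the
smallest index with $E_m=E_N$, so $1\le m<N$. The sector $\cH_m$ has a ground state
$\psi$, and $\|\phi\|^2\ge|E_N|/\kappa\ge bN^2/q$. Since $K\ge0$ also on
$\cH_{m+1}$,
\begin{align}
\bra\phi KG(K)^2\ket\phi=\bra\psi B^\dagger KB\ket\psi
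\le\bra\psi[B,[H,B^\dagger]]\ket\psi=\int d\omega\,\omega\lambda^2=O(1/N).
\end{align}
From here on, averages refer to $\hat\phi=\phi/\|\phi\|$. The function $NG(x)$ is
independent of $N$, and it is positive and continuous for $x\ge0$. The last
inequality says that $\langle K[NG(K)]^2\rangle=O(1/N)$.

Equation~(\ref{eom}) reads $(K+\Delta)\hat\phi=(1-2\hat n/N)NG(K)\hat\phi$, so
$\|K\hat\phi\|\le\Delta+q$. Together these facts imply that the distribution of $K$
concentrates at zero, and that $\langle K\rangle\to0$. Consequently
\begin{align}
K\hat\phi=Y\hat\phi+o(1),\qquad Y=2q(p_*-\hat n/N).
\end{align}
The commutator $[H,Y]$ is bounded on $\cH$ uniformly in $N$, so
$\langle YKY\rangle=O(1)$. The Cauchy--Schwarz inequality now gives
$\|Y\hat\phi\|^2\le\langle YKY\rangle^{1/2}\langle K\rangle^{1/2}+o(1)\to0$. Thus
$\hat n/N$ concentrates at $p_*$.

Finally, Eq.~(\ref{pull}) gives
$a_\omega\hat\phi=-\lambda S^-(K+\omega)^{-1}\hat\phi$. For each $\omega>0$ we
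therefore have $\|a_\omega\hat\phi\|^2/N\to N\lambda^2p_*(1-p_*)/\omega^2$, where
$N\lambda^2$ is independent of $N$. Fatou's lemma yields
$\liminf\langle\mathcal C\rangle/N\ge c_*>1$. This contradicts
$\hat\phi\in\cH_{m-1}$, and Eq.~(\ref{ad}) follows.

\subsection{Strong ferromagnetic interaction}

Let $N\ge2$ and $g<-\Delta/2$. The Hamiltonian is affine in $\sqrt\alpha$, and
$H\ge\Delta\hat n$ at $\alpha=0$. The couplings with $E_N=0$ therefore form an
interval $[0,\alpha_c]$, on which
$H\ge(1-\sqrt{\alpha/\alpha_c})\Delta\hat n$. With (\ref{key}) this gives
$P(t)\to0$ for $0<\alpha<\alpha_c$.

Equation~(\ref{square}) implies
$H\ge\hat n[\Delta-\kappa-(2g+\kappa)(N-\hat n)]$, which is nonnegative for
$\kappa\le\Delta$. Also $E_N\le E_1<0$ for $\kappa>\kappa_c$. These give the two
bounds on $\alpha_c$ stated in the text.

For $\alpha>\alpha_c$, the first sector with $E_m<0$ has a discrete ground state
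$\ket D$. Conjugation by $(-1)^{\hat n}$ makes the coupling kernel nonpositive.
Taking absolute values then cannot raise the energy, so we may choose the
components $D_n$ of $\ket D$ nonnegative. If $D_n=0$, the eigenvalue equation
forces $BD_{n-1}=0$, and hence $D_{n-1}=0$. Thus $D_m\ne0$, which means
$\langle D|m,0\rangle\ne0$. By Appendix C the time average of $P(t)$ stays
positive.

\subsection{Upper band edge}

Take the sharp cutoff and set $\omega_c=1$. Since $-G(-z)\to+\infty$ as
$z\downarrow1$, Eq.~(\ref{green}) has a pole above the band for every $\alpha>0$.
By Appendix C this state is populated, so the full $P_e(t)$ does not tend to zero.

The residue is exponentially small when all steps of the ladder lie in the band.
Let $N\ge2$, $2|g|(N-1)<\Delta<1/2$ and $\alpha<\alpha_c$. Put
$c=(\Delta_1-N\kappa)\Delta_N$ and $y_0=[e^{(1-2\Delta)/2\alpha N}-1]^{-1}$. If
$y_0\le1/5$, then
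\begin{align}
\limsup_{T\to\infty}\frac1T\int_0^Tdt\,P_e(t)\le\frac{2^{s+2}y_0}{\alpha c}.
\label{edge}
\end{align}
At fixed $N$, $g/\Delta$ and $\alpha/\alpha_c$, the right side is exponentially
small in $\omega_c/\Delta$.

To prove this, apply Lewin's lemma to the time-averaged states. Any limit is
stationary, and so is a mixture of eigenstates. It is therefore enough to bound
$\|\phi\|^2\ge\langle\hat n\rangle$ for an eigenstate $\psi$. Let $\sigma$ be the
spectral measure of $K$ in $\phi$. Equation~(\ref{pull}) gives
\begin{align}
\int d\sigma(x)\,L(x)\le N,\qquad
L(x)=\int d\omega\frac{\lambda^2}{(\omega+x)^2},
\end{align}
so $\sigma$ vanishes on $[-1,0)$. Taking norms in Eq.~(\ref{eom}), where
$|N-1-2\hat n|\le N-1$, gives
\begin{align}
\int d\sigma\,F\le0,\qquad F(x)=[x+\Delta_1-NG(x)][x+\Delta_N+(N-2)G(x)].
\end{align}

For $x\ge0$ we have $F\ge c$. For $x=-1-y$ with $y>0$ we have
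$0<-G\le2\alpha\ln(1+1/y)$. If $y\ge y_0$, then $N|G|\le1-2\Delta$, and
$F\ge\Delta_N\Delta_1\ge c$. If $y<y_0$, we use $c-F\le(1+y+N|G|)^2$. Keeping only
$\omega>1/2$ in the integral for $L$ gives $L\ge2^{1-s}\alpha/[y(1+2y)]$. Hence
\begin{align}
c\|\phi\|^2\le\int d\sigma\,(c-F)\le\frac{2^{s-1}N}{\alpha}
\sup_{y<y_0}y(1+2y)\left[1+y+2\alpha N\ln(1+1/y)\right]^2 .
\end{align}
The function $\sqrt y\ln(1+1/y)$ increases on $(0,1/5]$. The supremum is therefore
at most $y_0(1+2y_0)(2+y_0)^2\le8y_0$, which proves Eq.~(\ref{edge}).

\end{document}
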